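\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{observation}[proposition]{\it Remark}
\newcommand{\Dt}{\noindent{\it Proof}.- }
\newcommand{\cqd}{\hfill$\Box$\par\medskip}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\K}{\mathcal K}
\newcommand{\Cas}{\mathcal C}
\newcommand{\hook}{\,\lrcorner\,}
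\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Special almost Hermitian geometry\\ with irreducible structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{footnotesize}
\noindent{\bf Abstract.} The intrinsic torsion of an $\SU(n)$-structure or of an
$\Sp(n)$-structure is known to be determined by the exterior derivatives of the
invariant forms. We prove that this holds for every closed connected subgroup
$G\subseteq\SU(n)$ acting irreducibly on $\C^n$, except for $\SO(n)$ and at most
finitely many further groups. It fails for $\SO(n)$ for all $n\geq3$, and for
$n\geq1200$ there is no other exception. When $G$ is simple and $n>3\dim G$, three
forms are enough. We also show that the exterior derivative of the eight-form of a
$\Spin(9)$-structure controls its covariant derivative pointwise.
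\end{footnotesize}

\section{Introduction}

Most of the groups $G\subseteq \SO(m)$ in Berger's list \cite{Berger} can be
described by the forms that they leave invariant. On a manifold with a
$G$-structure these become differential forms, whose exterior derivatives depend
linearly on the intrinsic torsion $\xi\in T^*M\otimes\g^\perp$. The group $G$ is
called {\it strongly admissible} if $\xi$ can be recovered from these derivatives.
The term is due to Bryant \cite{Bryant2}, and we use it in the linear-algebraic
sense of Conti \cite{Conti}. For such a group, the holonomy reduces to $G$ as soon
as the invariant forms are closed.

The property holds for $G_2$ \cite{FG}, for $\Spin(7)$ \cite{Fernandez} and for
$\Sp(n)\Sp(1)$, $n\geq3$ \cite{Swann}. It fails for $U(n)$ \cite{GH}, for
$\Sp(2)\Sp(1)$ \cite{Salamon} and for $\mathit{PSU}(3)$ \cite{Hitchin2}. The main
results of Mart\'{\i}n Cabrera in \cite{Cabrera} recover the intrinsic torsion from
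exterior derivatives for $\SU(n)$ and for $\Sp(n)$; see also
\cite{Bryant2,CS,Hitchin1}. Later, Conti \cite{Conti} did the same for
$\SU(n)\subseteq\SO(2n+1)$, while Conti and Madsen \cite{CM} found that
$\SO(3)\subseteq\SU(3)$ is not strongly admissible. The results known to us treat
one group, or one series of groups, at a time.

Here we consider all closed connected subgroups $G\subseteq\SU(n)$ which act
irreducibly on $\C^n$. The groups of \cite{Cabrera} are two series in this class,
which contains the image of every irreducible unitary representation of every
compact connected semisimple group. Our main result, Theorem \ref{main}, says that
{\it all these groups are strongly admissible, apart from $\SO(n)$ and at most
finitely many others}. In particular, for $n\geq1200$,
$$
G \mbox{ is strongly admissible}\iff G\mbox{ is not conjugate to }\SO(n).
$$
This equivalence holds in every dimension if $G$ is not simple, or if $G$
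preserves a real form of $\C^n$. We do not settle the finitely many remaining
cases. At least one of them, $\SU(2)\subseteq\SU(4)$, is a true exception.

The paper has the following plan. In Section 2, starting from the theorem of
\cite{Cabrera}, we reduce the question to an equation on the exterior algebra of
$\C^n$. There we also prove an inequality which handles several groups with
$\su(n)/\g$ irreducible. Section 3 contains the general case: if $G$ is simple and
$n>3\dim G$, then the K\"ahler form, the real part of the complex volume form and
one four-form determine the torsion. Tensor products and real representations are
studied in Section 4, and the main theorem is obtained in Section 5. Lastly, in
Section 6 the inequality of Section 2 is applied to $\Spin(9)$ and to Cartan
three-forms.

\section{Reductions of special almost Hermitian structures}

Let $V\cong V^*$ be an oriented Euclidean space with orthonormal basis $e_i$. We
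give $\so(V)$ the scalar product $\langle X,Y\rangle=-\frac12\tr XY$. We identify
it with $\Lambda^2V$, so that $e_{ij}=e_i\wedge e_j$ acts on forms by
$e_{ij}\phi=e_i\wedge(e_j\hook\phi)-e_j\wedge(e_i\hook\phi)$. For
$\xi=\sum e_i\otimes\xi_i\in V\otimes\so(V)$, put
$$
d_\xi\phi=\sum_i e_i\wedge\xi_i\phi .
$$
Let $G\subseteq\SO(V)$ be closed and connected. If a $G$-structure has minimal
connection $\nabla+\xi$, where $\nabla$ is the Levi-Civita connection, then
$\nabla\phi=-\xi\phi$ and $d\phi=-d_\xi\phi$ for each $G$-invariant form $\phi$. The
space
$$
\K(G)=\{\xi\in V\otimes\so(V)\mid d_\xi\phi=0\mbox{ for all }\phi\in(\Lambda V)^G\}
$$
contains $V\otimes\g$, and $G$ is {\it strongly admissible} when
$\K(G)=V\otimes\g$. Note that $G\subseteq H$ implies $\K(G)\subseteq\K(H)$.

We write $y_s$ for an orthonormal basis of $\g$, $(\cdot,\cdot)$ for the induced
scalar product on weights, and $2\rho$ for the sum of the positive roots. The
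Casimir operator $-\sum y_s^2$ equals $(\lambda,\lambda+2\rho)$ on the irreducible
module $V_\lambda$ of highest weight $\lambda$. It follows that
\begin{equation}\label{top}
-\sum_s y_s\otimes y_s\leq(\lambda,\mu)\qquad\mbox{on }V_\lambda\otimes V_\mu .
\end{equation}

Now let $V$ be the real space underlying $E=\C^n$, $n\geq2$, with K\"ahler form
$\omega$ and complex volume form $\Psi=\psi_++i\psi_-$. We use the following result.

\begin{theorem}[\cite{Cabrera}]\label{MC}
If $\xi\in V\otimes\so(V)$ and $d_\xi\omega=d_\xi\psi_+=d_\xi\psi_-=0$, then
$\xi\in V\otimes\su(n)$. For $n\geq4$, the condition on $\psi_-$ may be omitted.
\end{theorem}

Thus, for $G\subseteq\SU(n)$, we only have to study tensors
$\xi\in V\otimes(\su(n)\cap\g^\perp)$. Write $\sll(E)=\g_\C\oplus\m$, where $\m$ is
the complexification of $\su(n)\cap\g^\perp$, and put
$$
A_a=\tfrac12(\xi_a-i\,\xi_{ia}),\qquad a\in E .
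$$
Then $A:E\to\m$ is complex linear and $\xi_a=A_a-A_a^*$. We call $A$ the
{\it $(1,0)$-part} of $\xi$.

The Hermitian product identifies the forms of type $(p,q)$ with
$\Lambda^pE^*\otimes\Lambda^qE=\Hom(\Lambda^pE,\Lambda^qE)$. Endomorphisms of $E$
will act on $\Lambda E$ as derivations. Let $u_j$ be a basis of $E$, let $\iota_j$
be the contraction with the $j$th element of the dual basis, and put $A_j=A_{u_j}$.

\begin{lemma}\label{basic}
For $F\in\Hom(\Lambda^pE,\Lambda^qE)$, the part of type $(p+1,q)$ of $d_\xi F$ is
$\sum_j[A_j,F]\iota_j$. In particular, if $\xi\in\K(G)$ and $F$ is $G$-equivariant,
then
\begin{equation}\label{eq}
\sum_jA_jF\iota_j=F\sum_jA_j\iota_j\qquad\mbox{on }\Lambda^{p+1}E .
\end{equation}
\end{lemma}
\Dt The identification is equivariant for $\su(n)$, and hence for $\sll(E)$. These
algebras preserve types. So only the $(1,0)$-part of the one-form $\xi$ contributes
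to the type $(p+1,q)$. \cqd

\begin{corollary}\label{holo}
If $\g$ is the annihilator in $\su(n)$ of a subset of $\Lambda E$, then $G$ is
strongly admissible. This applies to $\Sp(n/2)\subseteq\SU(n)$,
$G_2\subseteq\SU(7)$ and $\Spin(7)\subseteq\SU(8)$.
\end{corollary}
\Dt By (\ref{eq}) with $p=0$, each $A_a$ annihilates $(\Lambda E)^G$. Since
$\Lambda E^*\cong\Lambda E$ as $\sll(E)$-modules, it also annihilates
$(\Lambda E^*)^G$. This means that $A_a^*$ annihilates $(\Lambda E)^G$. Hence
$\xi_a\in\g\cap\g^\perp=0$. For the three examples, use the symplectic bivector and
the complexifications of the usual three-form and four-form \cite{Bryant1}. \cqd

The next two statements hold for any Euclidean space $V$. The first is the familiar
formula for the conformal weight operator on forms; see \cite{SW}.

\begin{lemma}\label{weight}
For real $p$-forms $s_i$ on $V$,
$$
\Big|\sum_i e_i\wedge s_i\Big|^2+\Big|\sum_i e_i\hook s_i\Big|^2
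=\sum_i|s_i|^2-\sum_{i,j}\langle e_{ij}s_i,s_j\rangle .
$$
\end{lemma}
\Dt Expand the left side and use
$e_j\hook(e_i\wedge s)=\delta_{ij}s-e_i\wedge(e_j\hook s)$. \cqd

For $\xi\in V\otimes\so(V)$, define
$$
B(\xi)=\sum_{i,j}\langle e_{ij},[\xi_i,\xi_j]\rangle,\qquad
B_\g(\xi)=\sum_{i,j}\langle (e_{ij})_\g,[\xi_i,\xi_j]\rangle,
$$
where the subscript denotes orthogonal projection. Lemma \ref{weight}, applied to
the two-forms $\xi_i$, and the expansion of $(e_{ij})_\g$ in the basis $y_s$ give
\begin{equation}\label{BB}
\begin{split}
|\xi|^2-B(\xi)&=\Big|\sum_i e_i\wedge\xi_i\Big|^2+\Big|\sum_i e_i\hook\xi_i\Big|^2,\\
B_\g(\xi)&=-\sum_s\langle(y_s\otimes{\rm ad}\,y_s)\xi,\xi\rangle .
\end{split}
\end{equation}
The norms of $d\phi$, $d^*\phi$ and $\nabla\phi$ have been compared for particular
groups by Bor and Hern\'andez Lamoneda \cite{BH}. The following comparison needs no
decomposition of the torsion space.

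\begin{proposition}\label{koszul}
Let $G\subseteq H\subseteq\SO(V)$, with orthogonal splitting
$\mathfrak h=\g\oplus\p$. Let $\phi$ be a real $G$-invariant $p$-form such that, for
some $\sigma>0$,
\begin{equation}\label{hyp}
\langle X\phi,Y\phi\rangle=\sigma\langle X,Y\rangle,\qquad X\in\so(V),\ Y\in\p .
\end{equation}
Let $\tau$ be the maximum of $(\lambda,\mu)$, where $\lambda$ and $\mu$ run through
the highest weights of the $G$-modules $V_\C$ and $\p_\C$ respectively. Then, for all
$\xi\in V\otimes\p$,
$$
|d_\xi\phi|^2+|d_\xi{*\phi}|^2\geq\frac\sigma2\,(1-\tau)\,|\xi|^2 .
$$
\end{proposition}
\Dt Put $Q(X,Y)=\langle X\phi,Y\phi\rangle$ and
$f(X,Y,Z)=\langle XY\phi,Z\phi\rangle$. Then $f$ is skew in $Y,Z$, and
$f(X,Y,Z)-f(Y,X,Z)=Q([X,Y],Z)$. As in Koszul's formula, we get
$$
2f(X,Y,Z)=Q([X,Y],Z)-Q([Y,Z],X)+Q([Z,X],Y).
$$
Let $Y,Z\in\p$. By (\ref{hyp}), the first and third terms both equal
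$\sigma\langle X,[Y,Z]\rangle$. Since $[Y,Z]\in\g\oplus\p$ and $\g\phi=0$, we also have
$Q([Y,Z],X)=\sigma\langle X-X_\g,[Y,Z]\rangle$. Hence
$2f(X,Y,Z)=\sigma\langle X+X_\g,[Y,Z]\rangle$. Now Lemma \ref{weight}, with
$s_i=\xi_i\phi$, yields
$$
|d_\xi\phi|^2+|d_\xi{*\phi}|^2
=\frac\sigma2\big(|\xi|^2-B(\xi)\big)+\frac\sigma2\big(|\xi|^2-B_\g(\xi)\big).
$$
The result follows from (\ref{BB}) and (\ref{top}). \cqd

We return to $G\subseteq\SU(n)$. For a simple ideal of $\g$, with highest root
$\theta$ and corresponding coroot $H_\theta$, the {\it Dynkin index} of $E$ is
$D=\frac12\tr_EH_\theta^2$. Since $\langle X,Y\rangle=-\tr_EXY$ on $\su(n)$, we have
$(\theta,\theta)=2/D$.

\begin{corollary}\label{iso}
The images in $\SU(E)$ of the following groups are strongly admissible.
$$
\begin{array}{llll}
\mbox{group}&E&D&\tau\\ \hline
\SU(k)\times\SU(l),\quad k,l\geq2,\ kl>4\quad&\C^k\otimes\C^l\quad&l,\ k&1/k+1/l\\
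\SU(k),\quad k\geq5&\Lambda^2\C^k&k-2\quad&2/(k-2)\\
\SU(k),\quad k\geq3&S^2\C^k&k+2&4/(k+2)\\
\Spin(10)&\C^{16}&4&1/2\\
E_6&\C^{27}&6&1/3
\end{array}
$$
\end{corollary}
\Dt Take $H=\SU(n)$. In each case $E\otimes E^*=\C\oplus\g_\C\oplus\m$ with $\m$
irreducible. Its highest weight is $\lambda+\lambda^*$, where $\lambda$ and
$\lambda^*$ are those of $E$ and $E^*$. Thus $\tau=(\lambda,\lambda+\lambda^*)$. This
gives the last column, and $\tau<1$.

In each case $E$ has two distinct weights of the same height. Add a weight vector
for either of them to the sum of the weight spaces of greater height. We obtain two
subspaces of the same dimension $p$ which are stable under the Borel subalgebra. So
$\Lambda^pE$ has two highest weight lines and is reducible. The orthogonal projection
onto a non-zero proper submodule is a $G$-invariant $(p,p)$-form which is not
$\SU(n)$-invariant. Its real or its imaginary part, say $\phi$, has the same
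properties.

For $X\in\p$, condition (\ref{hyp}) holds with $\sigma>0$ by Schur's Lemma. Both sides
of (\ref{hyp}) vanish when $X$ lies in $\g$ or in the centre of $\mathfrak u(n)$. They
also vanish for $X\in\mathfrak u(n)^\perp$, because then $X\phi$ has no part of type
$(p,p)$. Now apply Theorem \ref{MC} and Proposition \ref{koszul}. \cqd

\section{The Casimir four-form}

In this section and the next two, $G\subseteq\SU(n)$ is closed, connected and
irreducible on $E$, with highest weight $\lambda$. By Schur's Lemma, $G$ is
semisimple. The Hermitian matrices $x_s=iy_s$ satisfy $\tr_Ex_sx_t=\delta_{st}$, so
$$
\sum_sx_s^2=c\cdot1,\qquad c=(\lambda,\lambda+2\rho)=\frac{\dim G}{n}.
$$
Regarding the $y_s$ as two-forms, we have the invariant four-form
$$
\Omega=\sum_sy_s\wedge y_s ,
$$
which appears in Kostant's work \cite{Kostant}; see also \cite{MS}. We first show
that, for small $c$, the equation $d\Omega=0$ makes the $y_s$ generate a differential
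ideal. In quaternionic geometry, the link between these two conditions goes back to
Swann \cite{Swann}.

\begin{lemma}\label{syz}
Suppose that $c<1/3$. If $\beta_s\in\Lambda^3V$ satisfy $\sum_sy_s\wedge\beta_s=0$,
then there are one-forms $\ell_{st}=-\ell_{ts}$ such that
$\beta_s=\sum_t\ell_{st}\wedge y_t$.
\end{lemma}
\Dt Every family of the stated form solves the equation. So we may suppose that
$\beta=(\beta_s)$ is orthogonal to all such families, and we must show that $\beta=0$.
If $L_s$ denotes exterior multiplication by $y_s$, the orthogonality says that
$L_t^*\beta_s=L_s^*\beta_t$.

The anticommutation rules for exterior and interior products give
$[L_t^*,L_s]=\delta_{st}+D_{st}$, where $D_{st}$ is the derivation of $\Lambda V$
extending the endomorphism $y_sy_t$ of $V$. Therefore
$$
0=\Big|\sum_sL_s\beta_s\Big|^2
=\sum_{s,t}\langle L_t^*\beta_s,L_s^*\beta_t\rangle+|\beta|^2
+\sum_{s,t}\langle D_{st}\beta_s,\beta_t\rangle .
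$$
The first sum is non-negative. For the last one, embed $\Lambda^3V$ isometrically in
$V^{\otimes3}$, and let $y^{(i)}$ denote the action of $y$ on the $i$th factor. By the
Cauchy--Schwarz inequality,
$$
\sum_{s,t}\langle D_{st}\beta_s,\beta_t\rangle
=-\sum_{i=1}^3\sum_{s,t}\langle y_t^{(i)}\beta_s,y_s^{(i)}\beta_t\rangle
\geq-\sum_{i=1}^3\sum_{s,t}|y_t^{(i)}\beta_s|^2=-3c|\beta|^2 .
$$
Hence $(1-3c)|\beta|^2\leq0$. \cqd

\begin{lemma}\label{ideal}
Let $G$ be simple and different from $G_2\subseteq\SU(7)$. Let $A:E\to\m$ be linear,
let $\ell_{st}=-\ell_{ts}\in E^*$, and put
$$
N_s(a)=[A_a,x_s]-\sum_t\ell_{st}(a)x_t .
$$
If $N_s(a)b=N_s(b)a$ for all $s$ and all $a,b\in E$, then $A=0$.
\end{lemma}
\Dt Define $U_a=\sum_sN_s(a)x_s$. Since $\sum x_s^2$ is a scalar and $\ell_{st}$ is
skew, we have $\sum_s(N_s(a)x_s+x_sN_s(a))=0$. Thus $U_ab=-\sum_sx_sN_s(a)b$ is
symmetric in $a$ and $b$. Consequently,
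$U_ab=\sum_sN_s(b)x_sa=\sum_sN_s(x_sa)b$, that is,
\begin{equation}\label{two}
U_a=\sum_sN_s(a)x_s=\sum_sN_s(x_sa).
\end{equation}

We regard $A$ and $U$ as elements of $E^*\otimes E^*\otimes E$, where the first factor
corresponds to $a$. Let $x^{(i)}$ denote the action of $x\in\g_\C$ on the $i$th factor,
and consider the self-adjoint operators
$$
\Cas_{ij}=\sum_s\big(x_s^{(i)}+x_s^{(j)}\big)^2,\qquad
\Cas=\sum_s\big(x_s^{(1)}+x_s^{(2)}+x_s^{(3)}\big)^2 .
$$
Explicitly,
\begin{align}
(\Cas_{23}A)_a&=\sum_s[x_s,[x_s,A_a]]=2\sum_s[A_a,x_s]x_s,\label{c23}\\
(\Cas A)_a&=(\Cas_{23}A)_a+2\sum_s[A_{x_sa},x_s]+cA_a.\label{ctot}
\end{align}
The sum $\sum\ell_{st}(a)x_tx_s=\frac12\sum\ell_{st}(a)[x_t,x_s]$ lies in $\g_\C$. Hence
$U=U'+U''$, with
$$
U'=\tfrac12\Cas_{23}A\in E^*\otimes\m,\qquad U''\in E^*\otimes\g_\C .
$$
The $\m$-component of (\ref{two}) reads
$\frac12(\Cas_{23}A)_a=\sum_s[A_{x_sa},x_s]$. So (\ref{ctot}) gives
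$\Cas A=(c+2\Cas_{23})A$. Since $\Cas$ commutes with $\Cas_{23}$, we obtain
\begin{equation}\label{eigen}
\Cas U'=(c+2\Cas_{23})U'.
\end{equation}

Suppose that $A\neq0$. As $\m$ has no $G$-invariants, $U'\neq0$. The operator $\Cas$
preserves $E^*\otimes\m$ and $E^*\otimes\g_\C$, and it commutes with the interchange of
the first two factors. We may therefore replace $U$ by its component in an eigenspace
of $\Cas$, keeping the symmetry of $U$, equation (\ref{eigen}) and the condition
$U'\neq0$. Write the eigenvalue as $c+2\nu$. Then
$$
\Cas_{23}U'=\nu U',\qquad\Cas_{23}U''=\nu_0U'',\qquad
\nu_0=(\theta,\theta+2\rho).
$$
Expanding the squares shows that
$$
\sum_s\big(x_s^{(1)}-x_s^{(2)}\big)^2=\Cas_{23}+\Cas_{13}-\Cas+c .
$$
By (\ref{top}), the left side is at least $2c-2(\lambda,\lambda)=2(\lambda,2\rho)$. By
the symmetry of $U$, $\langle\Cas_{13}U,U\rangle=\langle\Cas_{23}U,U\rangle$.
Evaluating on $U$, we find $(\lambda,2\rho)|U|^2\leq(\nu_0-\nu)|U''|^2$. Since
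$(\lambda,2\rho)>0$ and $|U''|<|U|$, it follows that
$$
(\lambda,2\rho)<\nu_0-\nu .
$$

Now $\nu$ is the Casimir eigenvalue of a non-trivial irreducible module whose highest
weight lies in the root lattice. The dominant short root $\theta'$ is a weight of every
such module, so $\nu\geq\nu_1=(\theta',\theta'+2\rho)$. If all roots have the same
length, then $\nu_1=\nu_0$ and we have a contradiction. Otherwise, rescaling so that
$(\theta,\theta)=2$, the values are
$$
\begin{array}{l|cccc}
&B_l&C_l&F_4&G_2\\ \hline
\nu_0&4l-2&2l+2&18&8\\
\nu_1&2l&2l&12&4\\
\min(\lambda,2\rho)&\min(2l-1,\,l^2/2)&l&11&6
\end{array}
$$
Here $l\geq2$, and the minimum is taken over the non-zero dominant weights, omitting the
seven-dimensional representation of $G_2$. In every column
$(\lambda,2\rho)\geq\nu_0-\nu_1$, which is again a contradiction. \cqd

\begin{theorem}\label{casimir}
If $G$ is simple and $n>3\dim G$, then $d\omega$, $d\psi_+$ and $d\Omega$ determine the
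intrinsic torsion of a $G$-structure.
\end{theorem}
\Dt Let $\xi\in V\otimes\g^\perp$ satisfy $d_\xi\omega=d_\xi\psi_+=d_\xi\Omega=0$. Since
$n\geq10$, Theorem \ref{MC} gives $\xi\in V\otimes\su(n)$. Let $A$ be its $(1,0)$-part.
From $0=d_\xi\Omega=2\sum y_s\wedge d_\xi y_s$ and Lemma \ref{syz}, we get
$d_\xi y_s=\sum_t\ell_{st}\wedge y_t$ with $\ell_{st}$ skew.

The $(1,1)$-form $y_s$ corresponds to a fixed non-zero multiple of $x_s\in\End E$. By
Lemma \ref{basic}, the part of type $(2,1)$ of the last equation is
$$
[A_a,x_s]b-[A_b,x_s]a=\sum_t\big(\ell^{1,0}_{st}(a)\,x_tb-\ell^{1,0}_{st}(b)\,x_ta\big).
$$
Lemma \ref{ideal} now gives $A=0$, so $\xi=0$. \cqd

\section{Tensor products and real representations}

For the two classes of groups in this section, no restriction on the dimension is
needed. In both proofs, $A$ is the $(1,0)$-part of an element of
$\K(G)\cap(V\otimes\g^\perp)$, and we have to show that $A=0$.

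\subsection{Tensor products}

If $G$ is not simple, then $E$ is a tensor product of irreducible modules, one for each
simple ideal of $\g$. For $n=4$, the only such group is $\SU(2)\SU(2)=\SO(4)$.

\begin{theorem}\label{tensor}
If $G$ is not simple and $n\neq4$, then $G$ is strongly admissible.
\end{theorem}
\Dt Fix a simple ideal $\g_1$, and write $E=E_1\otimes E'$, where $\g_1$ acts irreducibly
on $E_1$. Since $G\subseteq\SU(E_1)\SU(E')$, Corollary \ref{iso} shows that
$A_v=A^1_v\otimes1+1\otimes A'_v$. Here $A^1_v$ lies in the orthogonal complement $\m_1$
of $\g_{1\C}$ in $\sll(E_1)$.

In this proof, let $x_s$ be a Hermitian orthonormal basis of
$\g_{1\C}\subseteq\sll(E_1)$. Define $F\in\End\Lambda^2E$ by
$F(v\wedge v')=\sum_sx_sv\wedge x_sv'$. This map commutes with $G$ and with
$1\otimes\sll(E')$. Choose independent vectors $f,f'\in E'$ and, for $a\in E_1$, put
$N_s(a)=[A^1_{a\otimes f},x_s]\in\m_1$.

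Apply (\ref{eq}) to $(a\otimes f)\wedge(b\otimes f)\wedge(w\otimes f')$. The term which
involves $[A_{w\otimes f'},F]$ lies in $\Lambda^2(E_1\otimes f)$. The other two terms lie
in $(E_1\otimes f)\wedge(E_1\otimes f')\cong E_1\otimes E_1$. Their sum must therefore
vanish, for every $w$. Thus, in $E_1\otimes\End E_1$,
$$
\sum_s\big(N_s(a)b-N_s(b)a\big)\otimes x_s
+\sum_s\big(x_sb\otimes N_s(a)-x_sa\otimes N_s(b)\big)=0 .
$$
The first sum lies in $E_1\otimes\g_{1\C}$ and the second in $E_1\otimes\m_1$, so both are
zero. Hence $\sum_sx_sb\otimes N_s(a)w$ is symmetric in $a,w$ and in $a,b$. It is then
also symmetric in $b,w$:
$$
\sum_sx_sb\otimes N_s(a)w=\sum_sx_sw\otimes N_s(a)b .
$$
Contract the variable $b$ with the first factor. Since $\tr x_s=0$, we get
$\sum_sN_s(a)x_s=0$. As in (\ref{c23}), this says that the Casimir operator of $\g_1$
annihilates $A^1_{a\otimes f}$. By Schur's Lemma, $A^1_{a\otimes f}=0$.

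As $f\neq0$ was arbitrary, every $A_v$ commutes with $\g_1$. The same holds for each
simple ideal. So $A_v$ is a traceless scalar, and $A=0$. \cqd

\subsection{Real representations}

We say that $E$ is {\it real} if, up to conjugation, $E=\R^n\otimes\C$ and
$G\subseteq\SO(n)$. Irreducibility on $E$ then requires $n\geq3$.

\begin{theorem}\label{real}
If $E$ is real and $G\neq\SO(n)$, then $G$ is strongly admissible.
\end{theorem}
\Dt By Theorem \ref{tensor}, we may assume that $G$ is simple. Put
$\kappa=\lambda(H_\theta)\geq1$.

Suppose first that $D\leq2\kappa$. The $\theta$-string through $\lambda$ contributes
$\kappa(\kappa+1)(\kappa+2)/6$ to $D$, so $\kappa\leq2$. If $\kappa=2$, then $H_\theta$
vanishes on all the weights except $\lambda$ and $\lambda-2\theta$. As $-\lambda$ is a
weight, $\lambda=\theta$. Then no root takes the value $1$ on $H_\theta$, and
$G=\SO(3)$, $n=3$. If $\kappa=1$, then $\lambda$ is fundamental and $D\leq2$. By the table
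of indices of the fundamental representations \cite{Dynkin}, the real ones with $D\leq2$
have image $\SO(n)$, $G_2\subseteq\SO(7)$ or $\Spin(7)\subseteq\SO(8)$. The last two groups
are covered by Corollary \ref{holo}.

Suppose now that $D>2\kappa$. We regard $\g$ as a subspace of $\Lambda^2\R^n$, with
orthogonal projection $\pi:\Lambda^2\R^n\to\g$. Let $u_j$ be an orthonormal basis of
$\R^n$, and let $\star$ be the Hodge operator of $\R^n$. We claim that $\R^n\otimes\g$ is
spanned by the tensors
\begin{equation}\label{span}
\sum_ju_j\otimes f(\iota_j\alpha),
\end{equation}
where either $f=\pi$ and $\alpha\in\Lambda^3\R^n$, or $f=\pi\star$ and
$\alpha\in\Lambda^{n-1}\R^n$.

Indeed, if $\zeta=\sum u_j\otimes\zeta_j\in\R^n\otimes\g$ is orthogonal to all of them,
then $\sum u_j\wedge\zeta_j=0$ and $\sum u_j\hook\zeta_j=0$. Apply (\ref{BB}) and
(\ref{top}) with $\R^n$ in place of $V$. The scalar product on $\g$ is then halved, so
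that $(\lambda,\theta)=2\kappa/D$. We obtain
$$
|\zeta|^2=B(\zeta)=B_\g(\zeta)\leq\frac{2\kappa}{D}|\zeta|^2 ,
$$
and $\zeta=0$. This proves the claim.

Extend $\pi$ and $\star$ complex linearly. For a tensor $\zeta$ of the form (\ref{span}),
equation (\ref{eq}) with $F=f$ and with $F=\star f$ gives
$$
\sum_jA_j\cdot\zeta_j=z,\qquad\sum_jA_j\cdot\star\zeta_j=\star z,
$$
where $z=f(\sum_j A_j\iota_j\alpha)\in\g_\C$ and the dot denotes the action on
$\Lambda E$. By the claim, for each $j$ and each $y\in\g$ there is $z\in\g_\C$ such that
$A_j\cdot y=z$ and $A_j\cdot\star y=\star z$. Since $A_j$ is traceless,
$A_j\cdot\star y=-\star(A_j^T\cdot y)$. Hence the symmetric and skew parts $A_j^\pm$ of the
matrix $A_j$ satisfy
$$
A_j^+y+yA_j^+=0,\qquad[A_j^-,y]\in\g_\C,\qquad\mbox{for all }y\in\g .
$$
A matrix which anticommutes with all of $\g$ commutes with $[\g,\g]=\g$. Therefore
$A_j^+\g=0$, and $A_j^+=0$. Then $A_j^-=A_j\in\m$, so
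$[A_j,\g]\subseteq\m\cap\g_\C=0$. By Schur's Lemma, $A_j=0$. \cqd

The group $\SO(n)$ must be excluded. For $n=3$, the part of the torsion missed by the
exterior derivatives was identified in \cite{CM}. For every $n$, Calabi's Ricci-flat
metrics on tube domains \cite{Calabi} provide examples.

\begin{proposition}\label{son}
For each $n\geq3$, there is a $2n$-manifold with an $\SO(n)$-structure whose invariant
forms are all closed and whose intrinsic torsion is not zero.
\end{proposition}
\Dt On $\R^n\setminus\{0\}$, with coordinates $t^i$, let $h$ be a radial function with
$h'(r)=(1+r^n)^{1/n}$. Its Hessian $(h_{ij})$ is positive definite and not constant, and
it has determinant $h''(h'/r)^{n-1}=1$. Let $P$ be the positive square root of the Hessian.
On $(\R^n\setminus\{0\})\times\R^n$, with coordinates $(t,v)$, the coframe
$\vartheta=P\,dt$, $\eta=P\,dv$ defines an $\SO(n)$-structure.

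By the first fundamental theorem for $\SO(n)$, the invariant forms are generated by
$$
\sum_i\vartheta^i\wedge\eta^i=\sum_{i,j}h_{ij}\,dt^i\wedge dv^j
$$
and by the coefficients of the following polynomial in $z$:
$$
\bigwedge_i(\vartheta^i+z\eta^i)=\bigwedge_i(dt^i+z\,dv^i).
$$
All of these are closed. If the intrinsic torsion vanished, the distribution spanned by the
$\partial/\partial v^i$ would be parallel. However,
$\langle\nabla_{\partial/\partial v^i}\partial/\partial v^j,\partial/\partial t^k\rangle
=-\frac12h_{ijk}$ is not identically zero. \cqd

\section{Irreducible structure groups}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G\subseteq\SU(n)$ be closed, connected and irreducible on $\C^n$. Assume that at least
one of the following conditions holds:
\begin{enumerate}
\item[{\rm(i)}] $G$ is not simple;
\item[{\rm(ii)}] $\C^n$ is a real representation of $G$;
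\item[{\rm(iii)}] $n>3\dim G$;
\item[{\rm(iv)}] $G$ is $\SU(n)$, $\Sp(n/2)$ or one of the groups of Corollary \ref{iso};
\item[{\rm(v)}] $n\geq1200$.
\end{enumerate}
Then the exterior derivatives of the invariant forms determine the intrinsic torsion of
$G$-structures if and only if $G$ is not conjugate to $\SO(n)$. Taking all $n$ together,
only finitely many conjugacy classes of groups satisfy none of the conditions.
\end{theorem}
\Dt Proposition \ref{son} deals with $\SO(n)$. For the other groups, cases (i)--(iv) follow
from Theorems \ref{tensor}, \ref{real}, \ref{casimir} and \ref{MC} and Corollaries
\ref{holo} and \ref{iso}. For each $n$ there are finitely many conjugacy classes of
connected irreducible subgroups of $\SU(n)$. So it suffices to show that (v) implies one of
(i)--(iv).

Suppose that $n\geq1200$ and that (i)--(iii) fail. Then $G$ is simple and $\dim G\geq400$.
Thus $\g$ has type $B_l$, $C_l$ or $D_l$ with $l\geq14$, or $\g=\su(k)$ with $k\geq21$. We
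write weights in the usual coordinates, and bound $n$ from below by the size of a Weyl group
orbit of weights.

For $B_l$ and $D_l$, the last coordinate of $\lambda$ is not zero, since otherwise $E$ would
be real. Then no coordinate is zero, and $n\geq2^{l-1}>3l(2l+1)\geq3\dim G$. This is a
contradiction.

For $C_l$, the sum of the coordinates of $\lambda$ is odd, since $E$ is not real. If it is at
least $3$, then $(1,1,1,0,\dots,0)$ is a weight of $E$, and
$n\geq8\binom l3>3l(2l+1)=3\dim G$. Hence the sum is $1$ and $G=\Sp(n/2)$.

For $\su(k)$, a weight in which no value is repeated more than $k-3$ times has an orbit with
at least $\binom k3>3(k^2-1)$ elements. So $E$ has no such weight. After adding a constant to
the coordinates of $\lambda$, we may then suppose that they are integers and that at most two
of them are non-zero. If a coordinate of a weight has absolute value at least $2$, moving one
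unit from it to a zero coordinate gives another weight. Thus, if $\sum|\lambda_i|\geq3$, one or
two such moves give a weight with exactly three non-zero coordinates, which is impossible.
Therefore $E$ is the adjoint representation, which is real, or else $E$ or $E^*$ is one of
$\C^k$, $\Lambda^2\C^k$ and $S^2\C^k$. Dual representations have conjugate images, so (iv)
holds. \cqd

For $\SU(n)$ and $\Sp(n/2)$, closed invariant forms give Calabi--Yau and hyperk\"ahler metrics.
For the other groups the conclusion is more rigid.

\begin{corollary}
Let $G$ be as in Theorem \ref{main}, and not conjugate to $\SO(n)$, $\SU(n)$ or $\Sp(n/2)$. If
all the invariant forms of a $G$-structure are closed, then the structure is torsion-free and
its metric is flat.
\end{corollary}
\Dt By Theorem \ref{main}, the metric is K\"ahler and its curvature $R$ takes values in $\g$. For
vectors $a,b,w$ of type $(1,0)$, the Bianchi identity gives $R(a,\bar w)b=R(b,\bar w)a$. So
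$R(\cdot,\bar w)$ belongs to the first prolongation of $\g_\C$. By the classification of Cartan
and Kobayashi--Nagano \cite{KN}, the only irreducible semisimple subalgebras of $\sll(E)$ with
non-zero first prolongation are $\sll(E)$ and $\mathfrak{sp}(E)$. Hence $R=0$. \cqd

\begin{observation}{\rm
The number $1200$ comes from Lemma \ref{syz}, and we do not claim that it is optimal. However,
some restriction is necessary. Let $G=\SU(2)$ act on $E=S^3\C^2$. Then $G\subseteq\Sp(2)$, and
under either group $\Lambda E$ is a sum of the same irreducible modules, of dimensions $1$, $4$
and $5$. So the two groups have the same invariant forms, and $\K(G)$ contains
$V\otimes\mathfrak{sp}(2)$. We do not know whether there is any other exception besides
$\SO(n)$.}
\end{observation}

\section{$\Spin(9)$-structures and Cartan three-forms}

Proposition \ref{koszul} does not need an almost complex structure. Suppose that
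$\g^\perp\subseteq\so(V)$ is irreducible. Then (\ref{hyp}) holds, with $H=\SO(V)$, for every
$G$-invariant form $\phi$ which is not $\SO(V)$-invariant. Since
$|\nabla\phi|^2=\sigma|\xi|^2$, every $G$-structure satisfies
\begin{equation}\label{point}
(1-\tau)\,|\nabla\phi|^2\leq2\big(|d\phi|^2+|d^*\phi|^2\big).
\end{equation}
For $\Sp(n)\Sp(1)$ one finds $\tau=\frac12+\frac1n$, which is less than $1$ exactly in the range
$n\geq3$ of Swann's theorem \cite{Swann}. We give two other applications. The torsion of these
structures was studied by Friedrich \cite{Friedrich} and by L\^e \cite{Le}, who derived
equations for the exterior derivatives in terms of it.

\begin{theorem}
\begin{enumerate}
\item[{\rm(i)}] The eight-form $\Phi$ of a $\Spin(9)$-structure on a $16$-manifold satisfies
$|\nabla\Phi|\leq4|d\Phi|$. Thus $d\Phi$ determines the intrinsic torsion.
\item[{\rm(ii)}] Let $\g$ be a compact simple Lie algebra with dual Coxeter number $h>3$, that
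is, $\g\neq\su(2),\su(3),\so(5)$. Let $G\subseteq\SO(\g)$ be its adjoint group. Then the Cartan
three-form $\phi$ of a $G$-structure satisfies
$$
|\nabla\phi|^2\leq\frac{2h}{h-3}\big(|d\phi|^2+|d^*\phi|^2\big).
$$
Thus $G$ is strongly admissible.
\end{enumerate}
\end{theorem}
\Dt For (i), the form $\Phi$ is self-dual and $\g^\perp=\Lambda^3\R^9$ is irreducible
\cite{Friedrich}. We have $\lambda=\frac12(1,1,1,1)$ and $\mu=(1,1,1,0)$. The scalar product on
weights induced from $\so(16)$ is half the standard one. So $\tau=3/4$, and (\ref{point}) gives
the result.

For (ii), the real module $\g^\perp$ is irreducible; see \cite[Section 4]{Le}. The scalar product
on $\g\subseteq\so(\g)$ is $-\frac12$ times the Killing form, so $(\theta,\theta)=2/h$. Every weight
$\alpha\neq\theta$ of $\g_\C$ satisfies $(\theta,\alpha)\leq\frac12(\theta,\theta)$. Hence every
weight $\mu$ of $\Lambda^2\g_\C$ satisfies $(\theta,\mu)\leq\frac32(\theta,\theta)$. Thus
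$\tau\leq3/h$, and we apply (\ref{point}) again. \cqd

\end{document}
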